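\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Inc}{\mathit{Inc}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\pow}{\mathsf{pow}}
\newcommand{\MLE}{\mathrm{MLE}}
\newcommand{\SumCheck}{\ensuremath{\mathsf{SumCheck}}}
\newcommand{\Read}{\ensuremath{\mathsf{Read}}}
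\newcommand{\MC}{\ensuremath{\mathsf{Model\text{-}Consistency}}}
\newcommand{\epsgap}{\varepsilon_{\rm gap}}
\newcommand{\epssound}{\varepsilon_{\rm sound}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pparagraph}[1]{\par\smallskip\noindent\emph{#1}}

\title{How to Verify Probabilistic Consistency with One Sum-Check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paradise, Richardson, Bengio and Goldwasser showed that the approximate consistency of a predictive model can be verified in polynomial time by an Interactive PCP, up to an exponentially small gap. Their proof oracle stores the support and the weights of a sparse distribution, and their Verifier runs nine sum-checks and delegates three circuit evaluations.

We give a shorter, self-contained proof. The weights can be fixed in advance, so that the witness is a table of bits and every table of bits describes a distribution. Consistency then becomes the sign of one integer sum, and the protocol is one sum-check followed by a few self-corrected reads. We recover all the explicit bounds of the original theorem. Delegation is needed only for the bounds stated in terms of circuit depth.
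\end{abstract}

\section{Introduction}

A forecaster announces that each of three events has probability $0.4$, and that no two of them ever occur together. Nothing is wrong with what it says about any two of the events, yet no distribution fits the whole announcement. A predictive model makes exponentially many announcements of this kind. Can an untrusted Prover convince an efficient Verifier that one distribution approximately fits them all?

Paradise, Richardson, Bengio and Goldwasser \cite{PRBG26} formulated this question and showed that the answer is yes. This paper gives a simpler proof of their theorem.

\subsection*{Predictive Model Consistency}

A model is a pair of circuits $(P,Q)$ with $B$-bit outputs. A query names $\ell$ literals and one target among $2^d$ Boolean variables. The circuit $P$ predicts the probability of the target given the literals, and $Q$ reports a confidence. The inconsistency $\Inc(\mu)$ of a distribution $\mu$ is the $Q$-weighted root mean square of its violations of these predictions. The problem \MC{} asks whether some $\mu$ has $\Inc(\mu)\le\tau$.

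\subsection*{The Verification Challenge}

A distribution on $2^d$ variables is a doubly exponential object. In \cite{PRBG26} it is sparsified by Carath\'eodory's theorem and rounded, and its support and its weights are then encoded separately. Much of their protocol is there to handle the weights. The Verifier must check that they are written in bits, that they sum to one, and that each marginal has been computed from them correctly. We remove the weights from the oracle.

\subsection{Summary of Contributions}

\begin{theorem*}[Theorem~\ref{thm:main} with Corollary~\ref{cor:main}, informal; due to \cite{PRBG26}]
For any gap $\epsgap=2^{-\poly(\ell,d,B)}$, there is an Interactive PCP with a polynomial-time Verifier that accepts $(\tau-\epsgap)$-consistent models and rejects, with high probability, models that are not $\tau$-consistent.
\end{theorem*}

\paragraph{A shorter proof.} The two proofs of this statement compare as follows.
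\begin{center}
\begin{tabular}{lcc}
\toprule
 & \cite{PRBG26} & this paper\\
\midrule
Contents of the oracle & support and weights & support\\
Sum-checks outside delegation & $9$ & $1$\\
Sub-protocols for normalization and marginals & yes & no\\
Delegated circuit evaluations & $3$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
We use no lemma of \cite{PRBG26} and no characterization of $\mathsf{NEXP}$. The argument consists of Lemmas~\ref{lem:witness} and~\ref{lem:slack}, Claim~\ref{claim:summand}, and a union bound. It relies on two classical tools, the sum-check protocol and a low-degree test, whose short proofs we include.

\paragraph{The explicit bounds.} The theorem has two quantitative forms in \cite[Sections 8.2 and 8.3]{PRBG26}, one in terms of the degree of the circuits and one in terms of their depth. The same protocol gives both (Corollary~\ref{cor:degree} and Theorem~\ref{thm:depth}). For the second we delegate the final evaluation of the model, as they do. The number of queries grows as $\log(1/\epssound)$ in the soundness error, in place of their $1/\epssound$.

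\section{Technical overview}

\paragraph{Fixing the weights.} Suppose the model answers $m$ queries. By Carath\'eodory's theorem we may assume that a witness has $m+1$ support points. Rounding its weights down to multiples of $1/(2m)$ keeps at least half of its mass. So the witness is an even mixture of two distributions, one of which is uniform on a list of $m$ assignments. Repeat this on the other one. After $R$ steps we have $R$ lists, of masses $\frac12,\frac14,\dots,2^{-R}$, and a remainder of mass $2^{-R}$, which we discard. These masses do not depend on the witness, so the Prover only has to supply the lists.

\paragraph{One sum.} The square of an average over a list is an average over pairs of its entries. Hence $\tau^2-\Inc(\mu)^2$ is, up to a positive factor, a sum over triples $(q,j,j')$ consisting of a query and two list positions. Each term depends on only $2\ell+2$ bits from each list. The Prover announces a nonnegative value for this sum and proves it by \SumCheck. The positive factor is never computed.

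\paragraph{One condition on the oracle.} The Verifier reads the oracle through a self-corrector, so the oracle acts as a fixed low-degree polynomial. That polynomial describes a distribution as soon as it is Boolean on the hypercube. We enforce this inside the same sum, by adding a random term that vanishes for Boolean tables and otherwise makes the total unpredictable.

\section{Related work}

\paragraph{Probabilistic consistency.} The problem, the theorem, the use of residual vectors, and the idea of storing a sparse distribution in a multilinear oracle all come from \cite{PRBG26}. Sparse witnesses for explicit claims go back to \cite{GKP88,FHM90}. The only other route to the theorem that we know of is also in \cite{PRBG26}: place the problem in $\mathsf{NEXP}$ and apply $\mathsf{MIP}=\mathsf{NEXP}$ \cite{BFL91}. Written out, that route needs a bound on the precision of the witness and a Cook--Levin reduction, and after these it still needs a low-degree test and a sum-check. It does not yield the explicit bounds.

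\paragraph{Approximate Carath\'eodory theorems.} Our halving step is the Shapley--Folkman lemma \cite{Sta69} for $2m$ equal summands in $\R^m$, and we iterate it by ordinary successive approximation. Maurey's sampling argument \cite{Pis81,Bar15} also gives a witness with fixed weights, namely one list of $O(1/\epsgap^2)$ samples. Its multilinear encoding has $d+\Theta(\log(1/\epsgap))$ variables, which for small gaps is too many for the PCP length of \cite{PRBG26}.

\paragraph{Algebraic proof systems.} Interactive PCPs were introduced in \cite{KR08}, and the sum-check protocol in \cite{LFKN92}. Combining sum-check with a tested oracle, and checking many equations at once with the powers of a random element, follow \cite{BFL91}. The low-degree test and its analysis are from \cite{GLRSW91,RS96}. Giving each gate its own variable is Tseitin's device \cite{Tse68}. Section~\ref{sec:delegation} uses the protocol of \cite{GKR15} in the data-parallel form of \cite{Tha13}, with claims merged as in \cite{CFS17}. None of these tools is new here. Our contribution is the fixed-weight witness for this problem and the resulting reduction to one sum. A recent simplification of the PCP theorem \cite{ABSSW26} concerns constant query complexity, which we do not need.

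\section{Conventions and definitions}

Logarithms are base $2$ and $[R]=\{1,\dots,R\}$. Circuits are Boolean, with fan-in at most two, and size counts inputs and outputs. Throughout, $\F$ is a prime field. As in \cite{PRBG26}, time is counted in field operations, and sampling a uniform element is one operation. For $x,y\in\F^k$ let
\[
\eq(x,y)=\prod_{a=1}^k\bigl(x_ay_a+(1-x_a)(1-y_a)\bigr),
\]
which on Boolean arguments is the indicator of $x=y$. The multilinear extension of a function $f$ on $\bool^k$ is $f_\MLE(x)=\sum_{y\in\bool^k}\eq(x,y)f(y)$. It is the only multilinear polynomial that agrees with $f$ on $\bool^k$.

\begin{definition}[Predictive models and consistency \cite{PRBG26}]
Let $\ell,d,B\ge1$ and $r=\ell(d+1)+d$. An \emph{assignment} $\omega$ gives a bit $\omega_s$ to each $s\in\bool^d$. A \emph{query} is a string $q=(s_1,b_1,\dots,s_\ell,b_\ell,t)$ in $\Qcal=\bool^r$, with $s_a,t\in\bool^d$ and $b_a\in\bool$. A \emph{model} is a pair of circuits $P,Q\colon\Qcal\to\{0,\dots,2^B-1\}$ with $\norm{Q}_1=\sum_qQ(q)>0$. Write $E_q$ for the event that $\omega_{s_a}=b_a$ for all $a\in[\ell]$. For a distribution $\mu$ on assignments, let
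\[
\Inc(\mu)^2=\frac1{\norm{Q}_1}\sum_{q\in\Qcal}Q(q)\Bigl(\mu\bigl(E_q\cap\{\omega_t=1\}\bigr)-\frac{P(q)}{2^B}\,\mu(E_q)\Bigr)^2 .
\]
The model is \emph{$\tau$-consistent} if $\min_\mu\Inc(\mu)\le\tau$. The minimum exists by compactness.
\end{definition}

\begin{definition}[Interactive PCP \cite{KR08}]
In an \emph{Interactive PCP}, a randomized Verifier interacts with an untrusted Prover and may also query a proof oracle $\pi$, which is fixed before the interaction.
\end{definition}

We fix a model whose circuits each have size at most $S$, a tolerance $\tau=\tau^\dagger/2^B$ with $\tau^\dagger\in\{0,\dots,2^B-1\}$, and $\epsgap,\epssound\in(0,1)$. Set
\[
m=|\Qcal|=2^r,\qquad R=\lceil\log(1/\epsgap)\rceil,\qquad k=r+d,\qquad H=2^{3r+3B+2R}.
\]

\section{A witness with fixed weights}

The \emph{residual vector} $\phi(\omega)\in\Z^{\Qcal}$ of an assignment has coordinates
\[
\phi_q(\omega)=\bigl(2^B\omega_t-P(q)\bigr)\prod_{a=1}^\ell\eq(b_a,\omega_{s_a}).
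\]
Each lies in the interval $[-P(q),\,2^B-P(q)]$, of length $2^B$. In terms of the seminorm given by $\norm{v}_Q^2=\sum_qQ(q)v_q^2/\norm{Q}_1$, which satisfies $\norm{v}_Q\le\norm{v}_\infty$, we have
\begin{equation}\label{eq:inc}
\Inc(\mu)=2^{-B}\,\norm{\E_\mu\phi}_Q\le1 .
\end{equation}

\begin{definition}[Table]
A \emph{table} $z$ consists of an assignment $z_{i,j}$ for each $i\in[R]$ and $j\in\bool^r$. Its distribution $\mu_z$ picks $i$ with probability $2^{-i}/(1-2^{-R})$, picks $j$ uniformly, and outputs $z_{i,j}$.
\end{definition}

\begin{lemma}\label{lem:witness}
For every distribution $\mu$ there is a table $z$ with $\Inc(\mu_z)\le\Inc(\mu)+2^{-R}$.
\end{lemma}

\begin{proof}
Let $C\subset\R^m$ be the convex hull of the residual vectors, and let $v\in C$. By Carath\'eodory's theorem \cite{Car07}, $v$ is a convex combination $\sum_a\alpha_a\phi(\omega^a)$ of $m+1$ of them. Since $\sum_a\lfloor2m\alpha_a\rfloor>2m-(m+1)=m-1$, there are integers $0\le n_a\le2m\alpha_a$ with sum $m$. Then
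\[
v=\tfrac12u+\tfrac12v',\qquad\text{where}\quad u=\sum_a\frac{n_a}m\,\phi(\omega^a),\quad v'=\sum_a\Bigl(2\alpha_a-\frac{n_a}m\Bigr)\phi(\omega^a).
\]
Here $u$ is the average of $\phi$ over a list of $m$ assignments, with repetitions allowed, and $v'\in C$.

Start from $v=\E_\mu\phi$ and apply this step $R$ times, each time to the latest $v'$. We get $v=\sum_{i=1}^R2^{-i}u_i+2^{-R}v_R$ with $v_R\in C$. Let $(z_{i,j})_j$ be the list behind $u_i$, and let $\bar v=\E_{\mu_z}\phi\in C$. Then $v=(1-2^{-R})\bar v+2^{-R}v_R$, so
\[
\norm{\bar v-v}_\infty=2^{-R}\norm{\bar v-v_R}_\infty\le2^{B-R}.
\]
The lemma follows from \eqref{eq:inc} and the triangle inequality.
\end{proof}

Let $\theta=(2^R-1)\tau^\dagger$. Define the \emph{slack} of a table to be the integer
\[
\sigma(z)=\sum_{q,j,j'\in\bool^r}Q(q)\bigl(\theta^2-\Phi(q,j)\Phi(q,j')\bigr),\qquad\text{where}\quad\Phi(q,j)=\sum_{i=1}^R2^{R-i}\phi_q(z_{i,j}).
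\]

\begin{lemma}\label{lem:slack}
For every table, $|\sigma(z)|\le H$, and $\sigma(z)\ge0$ if and only if $\Inc(\mu_z)\le\tau$.
\end{lemma}

\begin{proof}
Let $W=m(2^R-1)$. Then $\sum_j\Phi(q,j)=W\,\E_{\mu_z}\phi_q$ and $m\theta=W2^B\tau$. By \eqref{eq:inc},
\[
\sigma(z)=W^2\,4^B\,\norm{Q}_1\,\bigl(\tau^2-\Inc(\mu_z)^2\bigr).
\]
Finally, $W\le2^{r+R}$, $\norm{Q}_1\le2^{r+B}$, and the last factor lies in $[-1,1]$.
\end{proof}

\section{Prerequisites: the sum-check protocol and a self-corrector}

This section recalls the two classical tools.

\subsection{Verifying a sum}

\begin{algo}[$\SumCheck(v,N,\delta)$]
For $a=1,\dots,N$, the Prover sends a univariate polynomial $g_a$ of degree at most $\delta$. The Verifier rejects unless $g_a(0)+g_a(1)=v$, then sends a uniform $\hat y_a\in\F$ and sets $v\gets g_a(\hat y_a)$. The output is the point $\hat y\in\F^N$ and the final value $\hat v$ of $v$.
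\end{algo}

\begin{fact}[\cite{LFKN92}]\label{fact:sumcheck}
Let $F\colon\F^N\to\F$ be a polynomial of individual degree at most $\delta$.
\begin{itemize}
\item \emph{Completeness.} If $v=\sum_{y\in\bool^N}F(y)$, some Prover always achieves $\hat v=F(\hat y)$ without being rejected.
\item \emph{Soundness.} Otherwise, any Prover achieves this with probability at most $N\delta/|\F|$.
\end{itemize}
The communication and the Verifier's runtime are $O(N\delta)$.
\end{fact}

\begin{proof}
The honest message is $g_a^*(X)=\sum_{y\in\bool^{N-a}}F(\hat y_1,\dots,\hat y_{a-1},X,y)$. If the current $v$ differs from $g_a^*(0)+g_a^*(1)$, any message that passes the check differs from $g_a^*$. The next $v$ then differs from $g_a^*(\hat y_a)$, except with probability $\delta/|\F|$.
\end{proof}

\subsection{Reading the oracle}

Let $K=k+1$ and assume $|\F|>K$. For $f\colon\F^k\to\F^R$ and $x,h\in\F^k$, define
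\[
T_hf(x)=\sum_{a=1}^Kc_a\,f(x+ah),\qquad c_a=(-1)^{a+1}\binom Ka .
\]
Up to sign, $f-T_hf$ is the $K$th finite difference of $f$ in direction $h$. It therefore vanishes on polynomials of total degree at most $k$.

\begin{algo}[$\Read^\pi(x,\lambda)$, for $\pi\colon\F^k\to\F^R$]\leavevmode
\begin{enumerate}
\item For $4K^2\lambda$ independent uniform pairs $(y,h)$, reject unless $T_h\pi(y)=\pi(y)$.
\item Compute $T_h\pi(x)$ for $\lambda$ independent uniform $h$. Output the common value, or reject if two values differ.
\end{enumerate}
\end{algo}

\begin{fact}[\cite{GLRSW91,RS96}]\label{fact:read}
\Read{} makes $O(k^3\lambda)$ queries and $\poly(k,R,\lambda)$ field operations.
\begin{itemize}
\item \emph{Completeness.} If $\pi$ is multilinear, $\Read^\pi(x,\lambda)$ always outputs $\pi(x)$.
\item \emph{Soundness.} For every $\pi$ there is a polynomial map $Z\colon\F^k\to\F^R$ of individual degree at most $k$ such that, for every $x$, $\Read^\pi(x,\lambda)$ outputs a value other than $Z(x)$ with probability at most $2^{-\lambda}$.
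\end{itemize}
\end{fact}

\begin{proof}
Only soundness needs an argument. Let $\eta=\Pr_{y,h}[T_h\pi(y)\ne\pi(y)]$. If $\eta>1/(4K^2)$, Step 1 passes with probability at most $\exp(-\lambda)$, and we take $Z=0$. So assume $\eta\le1/(4K^2)$. Below, $h$ and $h'$ are independent and uniform, and $a,b$ range over $[K]$.

\pparagraph{Defining $Z$.} Fix $x$. Each pair $(x+ah,h')$ is uniform, so except with probability $K\eta$ we have $T_h\pi(x)=\sum_{a,b}c_ac_b\,\pi(x+ah+bh')$. By symmetry the same holds for $T_{h'}\pi(x)$. Fixing the best $h'$ gives a value $Z(x)$ with
\begin{equation}\label{eq:correct}
\Pr\nolimits_h[T_h\pi(x)\ne Z(x)]\le2K\eta\le1/2 .
\end{equation}
So Step 2 outputs another value with probability at most $2^{-\lambda}$.

\pparagraph{The degree of $Z$.} Fix $x,u\in\F^k$ and consider the chain
\[
T_uZ(x)=\sum_ac_a\,T_{h+ah'}\pi(x+au)=\sum_bc_b\,T_{u+bh'}\pi(x+bh)=T_h\pi(x)=Z(x).
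\]
The second equality always holds, because both sides expand to $\sum_{a,b}c_ac_b\,\pi(x+au+bh+abh')$. By \eqref{eq:correct}, the first and the last fail with probability at most $2K^2\eta$ and $2K\eta$. The third fails with probability at most $K\eta$, because each pair $(x+bh,u+bh')$ is uniform. The total is below $1$, since $K\ge2$. Hence $T_uZ(x)=Z(x)$ for all $x,u$.

On any line $\xi\mapsto x+\xi u$, both $Z$ and its degree-$k$ interpolant at $\xi=1,\dots,K$ satisfy this recurrence. They therefore agree at $\xi=0,-1,-2,\dots$, which exhausts the prime field. So $Z$ has degree at most $k$ on every line. Interpolating one variable at a time shows that it is a polynomial of individual degree at most $k$.
\end{proof}

\section{Verifying consistency of predictive models}

\subsection{Setup: from a table to the proof oracle}

The honest oracle for a table $z$ is the map $\F^k\to\F^R$ whose $i$th component is the multilinear extension of $(j,s)\mapsto(z_{i,j})_s$. Conversely, any map $Z$ whose components are Boolean on $\bool^k$ \emph{encodes} a table, namely $(z_{i,j})_s=Z_i(j,s)$.

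The circuits enter the protocol through polynomials.

\begin{definition}[Arithmetization]
An \emph{arithmetization} of the model, with $e\ge0$ auxiliary variables and degree $\Delta\ge1$, is a pair of polynomials $\hat P,\hat Q\colon\F^r\times\F^e\to\F$ of individual degree at most $\Delta$ with the following property. For every $q\in\Qcal$ there is $w_q\in\bool^e$ such that $\hat P(q,w_q)=P(q)$ and $\hat Q(q,w_q)=Q(q)$, while $\hat Q(q,w)=0$ for all other $w\in\bool^e$.
\end{definition}

For $e=0$ this just says that $\hat P,\hat Q$ extend $P,Q$. Auxiliary variables will let us handle circuits of any depth, by giving zero confidence to incorrect computations.

Fix an arithmetization, and set $N=3r+e$ and $\delta=3\Delta+(\ell+1)k$. For $\xi\in\F$ and $y\in\F^k$, let $\pow_\xi(y)=\prod_{a=1}^k(1-y_a+y_a\xi^{2^{a-1}})$. For Boolean $y$ this equals $\xi^{\langle y\rangle}$, where $\langle y\rangle$ is the integer with binary digits $y$. Given $Z\colon\F^k\to\F^R$ and $\rho\in\F$, define the \emph{summand} $F^Z_\rho\colon\F^N\to\F$ by
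\begin{align}
\hat\Phi(q,w,j)&=\sum_{i=1}^R2^{R-i}\bigl(2^BZ_i(j,t)-\hat P(q,w)\bigr)\prod_{a=1}^\ell\eq\bigl(b_a,Z_i(j,s_a)\bigr),\notag\\
F^Z_\rho(q,w,j,j')&=\hat Q(q,w)\bigl(\theta^2-\hat\Phi(q,w,j)\,\hat\Phi(q,w,j')\bigr)+\pow_{\rho^R}(j,t)\sum_{i=1}^R\rho^i\,Z_i(j,t)\bigl(1-Z_i(j,t)\bigr).\label{eq:summand}
\end{align}
As before, $s_a,b_a,t$ denote the blocks of $q$. Let $\Gamma_Z(\rho)$ be the sum of $F^Z_\rho$ over $\bool^N$.

\begin{claim}\label{claim:summand}
Let $|\F|$ be odd and let $Z$ have individual degree at most $k$. Then $F^Z_\rho$ has individual degree at most $\delta$, and $\Gamma_Z$ is a polynomial in $\rho$ of degree at most $R2^k$. If $Z$ encodes a table $z$, this polynomial is the constant $\sigma(z)\bmod|\F|$. Otherwise it is not constant.
\end{claim}

\begin{proof}
The polynomial $\hat\Phi$ has degree at most $\Delta+k$ in each variable of $(q,w)$, and at most $(\ell+1)k$ in each variable of $j$. The second term of \eqref{eq:summand} has individual degree at most $2k+1$. This gives the bound $\delta$.

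The first term of \eqref{eq:summand} does not involve $\rho$. If $Z$ encodes $z$, then $\hat\Phi(q,w_q,j)=\Phi(q,j)$ for Boolean $q$ and $j$, so this term sums to $\sigma(z)$. The second term sums to
\[
2^{N-k}\sum_{y\in\bool^k}\sum_{i=1}^R\rho^{\,i+R\langle y\rangle}\,Z_i(y)\bigl(1-Z_i(y)\bigr).
\]
The exponents are distinct and lie in $[R2^k]$. All the coefficients vanish exactly when $Z$ is Boolean on $\bool^k$.
\end{proof}

\subsection{The full protocol and analysis}

\begin{algo}[The Verifier, with oracle $\pi\colon\F^k\to\F^R$]\label{alg:main}\leavevmode
\begin{enumerate}
\item Receive an integer $v$ from the Prover, and reject unless $0\le v\le H$.
\item Send a uniform $\rho\in\F$. Run $\SumCheck(v,N,\delta)$, obtaining $\hat y=(\hat q,\hat w,\hat\jmath,\hat\jmath')$ and $\hat v$.
\item Run \Read, with $\lambda=\lceil\log((6\ell+6)/\epssound)\rceil$, at the $2\ell+2$ points of $\{\hat\jmath,\hat\jmath'\}\times\{\hat s_1,\dots,\hat s_\ell,\hat t\}$.
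\item Evaluate $\hat P$ and $\hat Q$ at $(\hat q,\hat w)$. Compute \eqref{eq:summand} at $\hat y$, using the values read in place of $Z$. Accept if the result is $\hat v$ and no subroutine has rejected.
\end{enumerate}
\end{algo}

\begin{theorem}[Interactive PCP for \MC]\label{thm:main}
Let $\F$ be any prime field with
\begin{equation}\label{eq:field}
|\F|\ \ge\ 3\max\{H,N\delta\}/\epssound,
\end{equation}
a threshold that is at most $2^{O(\ell d+B+R)}(e+1)\Delta/\epssound$. Then Algorithm~\ref{alg:main} has the following properties.
\begin{itemize}
\item \emph{Completeness.} If the model is $(\tau-\epsgap)$-consistent, some oracle and Prover make the Verifier accept with probability $1$.
\item \emph{Soundness.} If the model is not $\tau$-consistent, the Verifier accepts with probability at most $\epssound$, for every oracle and every Prover.
\item \emph{Verifier runtime.} One evaluation of $(\hat P,\hat Q)$, plus $\poly(\ell,d,B,R,\log(1/\epssound))+O(N\delta)$ field operations.
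\item \emph{PCP length and query complexity.} The oracle has $R|\F|^k=|\F|^{O(\ell d)}$ symbols of $\F$. The Verifier reads $\poly(\ell,d)\cdot R\log(2/\epssound)$ of them.
\item \emph{Communication.} $O(N\delta)$ field elements.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $|\F|>2H$, and that $H$ is at least $R2^k$ and at least $K$. In particular $|\F|$ is odd and exceeds $K$.

\pparagraph{Completeness.} Since $2^{-R}\le\epsgap$, Lemma~\ref{lem:witness} gives a table $z$ with $\Inc(\mu_z)\le\tau$. Let $\pi$ be its honest oracle. The Prover sends $v=\sigma(z)$, which lies in $[0,H]$ by Lemma~\ref{lem:slack}. By Claim~\ref{claim:summand}, $\Gamma_\pi(\rho)=v$ for every $\rho$, so the honest \SumCheck{} for $F^\pi_\rho$ ends with $\hat v=F_\rho^\pi(\hat y)$. Every \Read{} returns the value of $\pi$, and the Verifier accepts.

\pparagraph{Soundness.} Fix $\pi$, and let $Z$ be the map given by Fact~\ref{fact:read}. Fix the first message $v\in[0,H]$. We claim that $\Gamma_Z-v$ is a nonzero polynomial. If $Z$ encodes no table, this follows from Claim~\ref{claim:summand}. If $Z$ encodes $z$, then $\Inc(\mu_z)>\tau$, so $-H\le\sigma(z)<0$ by Lemma~\ref{lem:slack}. Thus $0<v-\sigma(z)\le2H<|\F|$, and the constant $\Gamma_Z-v$ is nonzero in $\F$.

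The Verifier can accept only if one of three events occurs.
\begin{enumerate}
\item $\Gamma_Z(\rho)=v$. As $Z$ and $v$ are fixed before $\rho$ is drawn, this has probability at most $R2^k/|\F|$.
\item $\Gamma_Z(\rho)\ne v$, but \SumCheck{} ends with $\hat v=F_\rho^Z(\hat y)$. By Fact~\ref{fact:sumcheck}, this has probability at most $N\delta/|\F|$.
\item Some \Read{} outputs a value other than that of $Z$. By Fact~\ref{fact:read}, this has probability at most $(2\ell+2)2^{-\lambda}$.
\end{enumerate}
Each bound is at most $\epssound/3$.

\pparagraph{Complexity.} Apart from $v$ and $\rho$, the only interaction is the \SumCheck. The only queries come from the $2\ell+2$ calls to \Read, and each query returns $R$ symbols. Given the values read and those of $\hat P,\hat Q$, computing \eqref{eq:summand} takes $\poly(\ell,d,B,R)$ operations.
\end{proof}

\begin{corollary}[Polynomial time for all circuits]\label{cor:main}
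\MC{} has an Interactive PCP over the Boolean alphabet, with the completeness and soundness of Theorem~\ref{thm:main}, whose Verifier runs in time $\poly(S,\log(1/\epsgap),\log(1/\epssound))$.
\end{corollary}

\begin{proof}
Take one auxiliary variable $w_g$ for each non-input gate $g$ of $P$ and $Q$, so that $e\le2S$. Let $A_g(q,w)$ be the multilinear polynomial that computes $g$ from the at most two variables feeding it. Let $L_P$ and $L_Q$ be the linear forms that read the output variables of $P$ and $Q$ as binary numbers. Set
\[
\hat P=L_P,\qquad\hat Q=L_Q\cdot\prod_g\eq(w_g,A_g).
\]
On Boolean $(q,w)$, the product is $1$ if $w$ lists the gate values on input $q$, and $0$ otherwise. So this is an arithmetization of degree $\Delta\le e+1$, which can be evaluated in $O(S)$ operations. Apply Theorem~\ref{thm:main}, noting that $\ell,d,B\le S$.

Take $|\F|$ within a factor of two of the threshold \eqref{eq:field}. The proof string can begin with this prime, and the Verifier checks its range and its primality \cite{AKS04}. Write each symbol with $\lceil\log|\F|\rceil$ bits, and interpret every such block modulo $|\F|$.
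\end{proof}

The first quantitative form of the theorem \cite[Section 8.2]{PRBG26} uses the \emph{naive} arithmetization, which replaces $\neg a$, $a\wedge b$ and $a\vee b$ by $1-a$, $ab$ and $a+b-ab$.

\begin{corollary}[Bounds in terms of degree]\label{cor:degree}
Suppose the naive arithmetizations of $P$ and $Q$ have degree at most $\Delta$. Over any prime field with $|\F|\ge2^{O(\ell d+B+R)}\Delta/\epssound$, Theorem~\ref{thm:main} holds with communication $\poly(\ell,d)+O(\Delta\ell d)$ and Verifier runtime $\poly(\ell,d,B,R,\log(1/\epssound))+O(S+\Delta\ell d)$. Over the Boolean alphabet, the PCP length can be taken to be
\[
2^{\poly(\ell,d,B)}\cdot\Bigl(\frac{\Delta}{\epsgap\,\epssound}\Bigr)^{O(\ell d)} .
\]
\end{corollary}

\begin{proof}
Here $e=0$, so $N\delta=O(\Delta\ell d+\ell^3d^2)$, and an evaluation costs $O(S)$ operations. For the Boolean alphabet, choose the prime and write the symbols as in Corollary~\ref{cor:main}.
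\end{proof}

\subsection{Less communication with delegation of computation}\label{sec:delegation}

The second quantitative form \cite[Section 8.3]{PRBG26} concerns \emph{layered} circuits. In these, the inputs form layer $0$, each gate reads from the layer before it, and the outputs are in the last layer. The following fact is standard, and we include its proof for completeness.

\begin{fact}[\cite{GKR15,Tha13}]\label{fact:gkr}
Let $C$ be a layered circuit with $r$ inputs, size $S$ and depth $D$, whose output is read as a binary number. For $x\in\F^r$ and $v\in\F$, the statement $C_\MLE(x)=v$ has an interactive proof with perfect completeness, soundness error $O(D(r+\log S))/|\F|$, communication $O(D(r+\log S))$, and Verifier runtime $O(S+D(r+\log S))$.
\end{fact}

\begin{proof}
Add a constant $1$ to each layer, pad its width to a power of two with zeros, and name its gates by bit strings. Let $V_i(q,g)$ be the multilinear extension of the value of gate $g$ of layer $i$ on input $q$. A \emph{claim about layer $i$} is a statement $\sum_g\gamma_gV_i(x,g)=v$, where the Verifier knows $x$, $\gamma$ and $v$. The given statement is a claim about the last layer. The Verifier can check a claim about layer $0$ directly, since each $V_0(x,g)$ is a constant or a coordinate of $x$.

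On Boolean inputs, each gate is a linear combination of at most four products of two gates of the previous layer. So from $\gamma$ the Verifier obtains a matrix $M$, with at most four nonzero entries per gate of layer $i$, such that the claim reads
\[
v=\sum_{q,a,b\text{ Boolean}}\eq(x,q)\,M_\MLE(a,b)\,V_{i-1}(q,a)\,V_{i-1}(q,b).
\]
Run \SumCheck{} with degree $3$, obtaining $(\hat q,\hat a,\hat b)$ and $\hat v$. The Prover sends alleged values $v_1,v_2$ of the last two factors, and the Verifier checks that $\hat v=\eq(x,\hat q)M_\MLE(\hat a,\hat b)v_1v_2$. It then draws a uniform $\xi\in\F$ and continues with
\[
V_{i-1}(\hat q,\hat a)+\xi\,V_{i-1}(\hat q,\hat b)=v_1+\xi v_2 .
\]
This is a claim about layer $i-1$, with $\gamma_g=\eq(\hat a,g)+\xi\,\eq(\hat b,g)$.

An honest Prover keeps a true claim true. A false claim turns into a true one with probability $O(r+\log S)/|\F|$ per layer, by Fact~\ref{fact:sumcheck} and the choice of $\xi$. Tabulating $\eq(\hat a,\cdot)$ and $\eq(\hat b,\cdot)$ one coordinate at a time yields the new $\gamma$ and $M_\MLE(\hat a,\hat b)$ in time linear in the widths of the two layers.
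\end{proof}

\begin{theorem}[Bounds in terms of depth]\label{thm:depth}
Let $P$ and $Q$ be layered, of depth at most $D$. Over any prime field with $|\F|\ge2^{O(\ell d+B+R)}D\log S/\epssound$, there is an Interactive PCP with the completeness, soundness, PCP length and query complexity of Theorem~\ref{thm:main}, and with the following costs.
\begin{itemize}
\item \emph{Verifier runtime.} $\poly(\ell,d,B,R,\log(1/\epssound))+O(S+D(\ell d+\log S))$ field operations.
\item \emph{Communication.} $\poly(\ell,d)+O(D(\ell d+\log S))$ field elements.
\end{itemize}
Over the Boolean alphabet, the PCP length is as in Corollary~\ref{cor:degree}, with $D\log S$ in place of $\Delta$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with error $\epssound/2$ on the arithmetization $(P_\MLE,Q_\MLE)$, for which $e=0$ and $\Delta=1$. In Step 4 the Prover supplies the two values and proves them by Fact~\ref{fact:gkr}. A false value survives with probability at most $\epssound/2$, by the choice of $\F$. With true values, Theorem~\ref{thm:main} applies. The costs add.
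\end{proof}

\section{Conclusions and open problems}

Once the weights of the witness are fixed, verifying consistency amounts to checking the sign of one sum over a table of bits. Two limitations of \cite{PRBG26} remain.

\paragraph{The gap.} The gap comes only from the remainder discarded in Lemma~\ref{lem:witness}. A gap-free proof system exists by the generic route through $\mathsf{NEXP}$. We do not know a direct one as short as Algorithm~\ref{alg:main}.

\paragraph{An approximate Prover.} The honest Prover must compute the slack exactly. Approximate versions of sum-check and of delegation are now available \cite{BDG26,DGMM26}, and a protocol with a single sum may be a convenient place to apply them. The term enforcing Booleanity relies on exact arithmetic and would have to be replaced.

\end{document}
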